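# Holographic quantum codes with low-weight checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic codes can protect a bulk qubit better the deeper it lies, at the price of syndrome measurements of growing weight. After realizing small pentagon and heptagon codes with trapped ions, Steiner et al. asked whether low-weight checks can suffice. We answer this question for stabilizer codes with a one-dimensional boundary. If a code has Ryu-Takayanagi entanglement and allows partial recovery, then checks of weight $w$ limit the distance to $w\,\mathrm{polylog}\,w$ on all but an arbitrarily small fraction of the bulk, counting every layer equally. The bound is independent of the code size. With constant-weight checks, almost all of the bulk therefore has no erasure threshold. An explicit family with exact Ryu-Takayanagi entropies shows that the bound is optimal up to the polylogarithmic factor.

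---

A holographic code encodes qubits in the bulk of a hyperbolic geometry into qubits on its boundary. Two features make it holographic: bulk qubits can be recovered from the nearby boundary, and the entanglement of a boundary region follows the Ryu-Takayanagi (RT) formula [1]. Standard examples are the pentagon code [2] and the heptagon code [3]. Steiner et al. [4] recently implemented twelve-qubit instances of both, and tested these two features for the pentagon code.

These instances have distance three. The interest in larger ones is that protection can improve with depth. For the central qubit of the $n$-qubit heptagon code, numerical work indicates a threshold and a distance of about $n^{0.37}$ [5]. However, the checks derived from such networks become heavier with each layer. Ref. [4] leaves open whether practically useful holographic codes exist with low- or constant-weight stabilizers.

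Earlier bounds do not decide this. The checks cannot be geometrically local [2, 6], but light checks may have long range. The distance bounds for holographic and entanglement-renormalization codes in Refs. [7, 8] do not involve the check weight. For low-density parity-check (LDPC) codes, Baspin and Krishna [9] bound the distance by the treewidth of the check graph. Closest to our setting, Shao et al. [10] show that stabilizer states in an LDPC code of distance $d$ and check weight $w$ need matrix-product bond dimension at least $2^{(d-1)/[2(w-1)]}$. Adapted to one bulk qubit, such arguments give distance $O(w\log n)$. This leaves room for a useful code, since logarithmic distance already gives LDPC codes a threshold [11].

Here we remove the dependence on $n$. A few bulk qubits can reach distance of order $w\log n$, but a typical one cannot exceed $w\,\mathrm{polylog}\,w$. The result assumes no particular tiling or seed tensor, and places no limit on the range of the checks or the number of checks per qubit. We then construct codes that nearly attain the bound. All results are analytical.

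## I. Holographic quantum codes

**Theory. —** We consider stabilizer codes on $n$ qubits arranged on a circle. Pauli operators are written, up to phases, as binary vectors. Their product is then a sum, and $[u,u']\in\mathbb F_2$ is zero when they commute. Let $\mathcal S$ be the space of stabilizers and $\mathcal N=\mathcal S^\perp$ the normalizer. The elements supported in a region $A$ form $\mathcal S_A$ and $\mathcal N_A$. The code has *check weight* $w$ if $\mathcal S$ is generated by elements, called checks, that each act on at most $w$ qubits. Logarithms are to base two.

Each bulk qubit $v$ has logical operators $\bar X_v,\bar Z_v$. A region $A$ is *correctable for $v$* if every element of $\mathcal N_A$ commutes with both. The space $\mathcal N_A^\perp$ is spanned by $\mathcal S$ and the operators outside $A$. Hence $A$ is correctable exactly when $\bar X_v$ and $\bar Z_v$ have representatives vanishing on $A$, so that $v$ survives the erasure of $A$. This is the cleaning lemma [6]. The *distance* $d_v$ is the size of the smallest region that is not correctable for $v$ [5, 7].

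**Holographic properties. —** We call a code *holographic*, with positive constants $c\ge1$, $\theta$, $\kappa$ and $\rho$, if it satisfies three conditions.

- **(H1) Entanglement.** In the maximally mixed code state, every interval $A$ has mutual information $I(A:A^c)\le E:=c\log n$.
- **(H2) Partial recovery.** Each bulk qubit $v$ has a *shadow* $J_v$, an interval that supports representatives of $\bar X_v$ and $\bar Z_v$. Every interval of at most $\theta|J_v|$ qubits is correctable for $v$.
- **(H3) Bulk density.** For each $\lambda$, a boundary qubit lies in at most $\kappa$ shadows with $\lambda\le|J_v|<2\lambda$. Moreover, $\sum_v|J_v|\ge\rho\,n\log n$.

Condition (H1) is only the upper half of the RT formula. It holds for any encoding tensor network in which an interval is separated from its complement by a cut $\gamma$ of $O(\log n)$ qubit bonds. To see this, entangle each bulk leg with a reference qubit. The resulting pure state has Schmidt rank at most $2^{|\gamma|}$ across the cut, and discarding the references gives $I(A:A^c)\le2|\gamma|$.

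The other two conditions express hyperbolic geometry. In the upper half-plane, a tile at height $y$ lies below the geodesic over an interval of length $O(y)$. It lies above the geodesic over every interval shorter than $2y$. Recovery from either side of these geodesics gives (H2). Tiles at height about $y$ are spaced $\Theta(y)$ apart, so one qubit per tile gives (H3).

**Counting the bulk. —** Most bulk qubits lie next to the boundary, where their distance is trivially small. We therefore weight each by its shadow and define

$$
f(d)=\frac{\sum_{v:\,d_v\ge d}|J_v|}{\sum_v|J_v|}. \tag{1}
$$

In a hyperbolic tiling, each of the $\Theta(\log n)$ layers then has comparable weight. All fractions of the bulk below refer to this weighting.

## II. Check weight and distance

### A. Upper bounds

**Theorem 1.** *Consider a holographic code with check weight $w\ge4$. There is a constant $C$, depending only on $c,\theta,\kappa,\rho$, such that for all $d\ge1$ and $h\ge2$,*

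$$
f(d)\le C\left(\frac{\log w\,\log h}{h}+\frac{w\,h^2}{d}\right). \tag{2}
$$

The right-hand side does not contain $n$. We note three consequences.

(i) Fix $\delta>0$ and take $h$ to be a large multiple of $\log w\,\log\log w$. Then all but a fraction $\delta$ of the bulk satisfies

$$
d_v=O\!\left(w\,(\log w\,\log\log w)^2\right). \tag{3}
$$

(ii) For $d\ge8w$, the choice $h=(d/w)^{1/3}$ gives

$$
f(d)=O\!\left((w/d)^{1/3}\log w\,\log(d/w)\right).
$$

(iii) Suppose each qubit is erased independently with probability $\varepsilon$. Then $v$ is lost with probability at least $\varepsilon^{d_v}$. For bounded $w$, all but a fraction $\delta$ of the bulk therefore fails with a probability bounded away from zero, however large the code is.

The exceptional qubits obey a weaker bound, which adapts the arguments of Refs. [6, 10].

**Proposition 2.** *In a holographic code with check weight $w$, every bulk qubit satisfies $d_v=O(w\log n)$.*

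The proofs are in Supp. Mat. S I to S III. The idea behind Theorem 1 is as follows. At a cut of the boundary, a well-protected logical operator can be cleaned off the long checks, because these are light. It then crosses the cut only through short stabilizers. We show that the remaining obstruction to splitting it lies in a space of dimension $O(\log w)$ on average. By (H2), the operator cannot be split everywhere. Well-protected qubits at well-separated depths need independent obstructions, so only a few depths can contain them.

### B. Tripod code

**Construction. —** The building block is a surface code divided into three shares, any two of which recover the logical qubit. It plays the role of the three-qutrit code in Ref. [12]. The division is of the type used in Ref. [13].

Take the rotated surface code on a $D\times D$ array, with $D=2m+1\ge3$. Its checks have weight at most four. Every row supports $\bar X$, and every column supports $\bar Z$. The shares are:

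1. the square $[1,m+1]^2$;
2. the square $[m+1,D]^2$ without the central qubit;
3. the remaining qubits.

They avoid, respectively, the last, the first and the middle row and column. Each share is therefore correctable. Next, encode every qubit in the $[\![p^2,1,p]\!]$ Shor code [14], where $p=1$ means no encoding. We call the result a *tripod*.

Now take a circle of $3\cdot2^R$ sites. For $i=0,\dots,R-2$, layer $i$ uses the sites $x_j=(2j+1)2^i$. It has one tripod of size $D_i$ on each triple

$$
(x_{3k},\,x_{3k+2},\,x_{3k+4}),\qquad k=0,\dots,2^{R-i-1}-1. \tag{4}
$$

Every site receives at most one share. Each share is ordered row by row, with its Shor blocks kept contiguous. All sites are padded with qubits in $|0\rangle$ to the common size $n_0=(p\max_iD_i)^2$.

The bulk graph joins each bulk qubit to its three sites. The length of an edge is the entropy of the corresponding share.

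**Theorem 3.** *Let $R\ge2$ and $n_0\le2^R$. The tripod code has the following properties.*

*(a) The check weight is at most $w=4p$, and the bulk qubits of layer $i$ have distance at least $pD_i$.*

*(b) Conditions (H2) and (H3) hold with $\theta=1/4$, $\kappa=4$ and $\rho=1/6$. Every interval has $I(A:A^c)=O(\sum_iD_i)$.*

*(c) For every set $A$ of sites, each bulk qubit is recoverable from $A$ or from $A^c$. Every encoded state satisfies*

$$
S(A)=|\gamma_A|+S_{\rm bulk}(A). \tag{5}
$$

*Here $\gamma_A$ is the minimal cut of the bulk graph, and $S_{\rm bulk}(A)$ is the entropy of the bulk qubits recoverable from $A$. For an arc of $\lambda\ge4$ sites covering at most half the circle, $\gamma_A$ has $\Theta(\log\lambda)$ edges.*

The proof is in Supp. Mat. S IV.

**Optimality. —** In the first three choices below, the constant $c$ in (H1) is absolute.

- With all $D_i=3$, every bulk qubit has distance at least $3w/4$. Thus Eq. (3) is optimal up to its logarithmic factors.
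- Raising one $D_i$ to $\Theta(R)$ gives qubits of distance $\Omega(w\log n)$. Thus Proposition 2 is optimal, and Theorem 1 must allow exceptions.
- Setting $D_i=D$ on a fraction $1/D$ of the layers, and $D_i=3$ elsewhere, gives $f(d)=\Omega(w/d)$ at $d=pD$.
- With $p=1$ and all $D_i=D$, the code has weight-four checks, distance $D$ and rate $\Theta(1/D^2)$. Here $c=O(D)$.

The last choice shows that holographic codes with constant-weight checks exist for every fixed distance. It also identifies the obstacle. Such checks allow growing distance throughout the bulk as soon as $E/\log n$ diverges, however slowly. By Theorem 1, they do not allow it when $E/\log n$ stays bounded.

## III. Outlook

For stabilizer codes with a one-dimensional boundary, the question of Ref. [4] has a two-part answer. Constant-weight checks are compatible with partial recovery and the exact RT formula at any fixed distance. They are incompatible with protection that improves with depth throughout the bulk. No change of tiling, seed tensor or generating set avoids this as long as (H1) to (H3) hold.

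Two quantitative gaps remain: the logarithmic factors in Eq. (3), and the decay exponent of $f(d)$, which lies between $1/3$ and $1$. The tripod code serves to show optimality. Its bulk graph is not a planar tiling, and it has no rate advantage over separate surface codes.

The proof does not cover non-stabilizer codes, higher-dimensional boundaries, or subsystem codes with noncommuting checks. The last option is the most concrete. Bacon et al. [15] turn any stabilizer code into a subsystem code of the same distance with constant-weight checks. The added qubits are proportional to the total generator weight, which Eq. (S1) below bounds by $O(n\log n)$ for a holographic code.

---

# Supplementary Material

## S I. Minimal-span bases and the bound for a single bulk qubit

By increasing $w$ and decreasing $\theta$, we may assume that $w$ and $1/\theta$ are powers of two and at least $2$. This changes only constants.

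Open the circle and place the qubits at positions $1,\dots,n$ in $\mathbb Z$, leaving the other positions empty. The *cut* $x\in\mathbb Z$ lies between $x$ and $x+1$. We write $u^x$ for the restriction of $u$ to positions at most $x$. An operator *crosses* $x$ if it has support on both sides. Its *range* is the length of the shortest interval containing its support.

We repeatedly use the following fact: if $u\in\mathcal N$, then $u^x$ commutes with every stabilizer that does not cross $x$.

**Minimal-span basis.** This tool comes from trellis theory [16] and is also known as the clipped gauge [17]. Order the $2n$ binary coordinates by position. Choose a basis of $\mathcal S$ that minimizes the total length from first to last nonzero coordinate.

No two basis elements share their first coordinate or their last, since otherwise adding the shorter to the longer would shorten it. The outermost coordinates in a sum of basis elements therefore never cancel. Hence, for an interval $A$, the space $\mathcal S_A$ is spanned by the basis elements inside $A$.

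The number of basis elements crossing $x$ is thus $\dim\mathcal S-\dim\mathcal S_{\le x}-\dim\mathcal S_{>x}$. The maximally mixed code state has $S(A)=|A|-\dim\mathcal S_A$ [18]. So this number is the mutual information across $x$, and it is at most $E$.

Let $r_i$ be the ranges of the basis elements, and let $\nu(\lambda)$ count those with $r_i>\lambda$. Summing over cuts, and then summing a geometric series for each $i$, gives

$$
P:=\sum_i(r_i-1)\le nE,\qquad \sum_{j\ge0}2^j\nu(2^j)\le2P. \tag{S1}
$$

Note that basis elements may be heavy, while checks may be long. The two generating sets are different.

*Proof of Proposition 2.* We show that

$$
d_v\le 2wE/\theta. \tag{S2}
$$

The shadow is not correctable for $v$, so $d_v\le|J_v|$. This proves the claim if $\theta|J_v|<1$.

Otherwise, open the circle at the left end of $J_v$. Divide $J_v$ into at most $2/\theta$ intervals, each of length at most $\theta|J_v|$. At most $2E/\theta$ basis elements cross their right ends. The other basis elements, together with at most $2E/\theta$ checks, therefore generate $\mathcal S$.

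If Eq. (S2) fails, $\bar X_v$ has a representative $e$ that vanishes on the supports of these checks. The restriction of $e$ to each of the intervals then lies in $\mathcal N$. By (H2), each restriction commutes with $\bar Z_v$. Since $\bar Z_v$ has a representative in $J_v$, it follows that $e$ commutes with $\bar Z_v$, a contradiction. ∎

## S II. Cutting logical operators

Fix powers of two $h\ge8$ and $a\ge1$, and set

$$
\ell=aw,\qquad \Lambda=2^h\ell.
$$

Call a basis element *short* if its range is at most $\ell$. For a cut $x$, let $m(x)$ count the basis elements that cross $x$ and have range in $(a,\ell]$. Let $M(x)$ count those that cross $x$ and have range in $(\ell,\Lambda]$.

**Choice of checks.** We make three choices.

1. Choose a set $\mathcal G$ of $\nu(\ell)$ checks that generate $\mathcal S$ together with the short basis elements. Let $Q$ be the union of their supports, so $|Q|\le w\nu(\ell)$.

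2. Choose $\mathcal G_\infty\subseteq\mathcal G$ of size $\nu(\Lambda)$ that generates $\mathcal S$ together with the basis elements of range at most $\Lambda$. Its support $Q_\infty$ has $|Q_\infty|\le w\nu(\Lambda)$.

3. For each finite set $X$ of cuts, consider the span of $\mathcal G_\infty$, the short basis elements, and the basis elements that cross no cut in $X$. Its codimension in $\mathcal S$ is at most $\sum_{x\in X}M(x)$. Complete it to $\mathcal S$ by a set $\mathcal G(X)\subseteq\mathcal G$ of at most this size. Let $Q(X)\subseteq Q$ be the support of $\mathcal G_\infty\cup\mathcal G(X)$.

By the third choice, an operator that vanishes on $Q(X)$ lies in $\mathcal N$ as soon as it commutes with the short basis elements and with those crossing no cut in $X$.

**The obstruction at one cut.** Define the window $W_x=(x-a,x+a]$ and

$$
\mu(x)=m(x)+2\,|Q\cap W_x|.
$$

Let $\mathcal A_x$ be the space of operators that commute with all of $\mathcal N_{(x-a,x]}$.

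**Lemma 4.** *There is a linear map $\tau_x$ on $\mathcal A_x$, of rank at most $\mu(x)$, with the following property. If $\tau_x(u)=0$, there is a stabilizer $y$ supported in $W_x\setminus Q$ such that $(u+y)^x$ commutes with every short basis element crossing $x$.*

*Proof.* Let $Y=\mathcal S_{W_x\setminus Q}$. Let $T$ be spanned by $\mathcal S_{W_x}$ and the short basis elements crossing $x$. Those of range at most $a$ already lie in $\mathcal S_{W_x}$, and vanishing on one qubit imposes two linear conditions. Hence $Y\subseteq T$ and $\dim T-\dim Y\le\mu(x)$.

Consider the symmetric bilinear form $\omega(u,s)=[u^x,s]=[u^x,s^x]$. Define

$$
Z=\{s\in T:\omega(Y,s)=0\},\qquad Z_0=\{y\in Y:\omega(y,T)=0\}.
$$

By symmetry, $Z_0\subseteq Z$. If $\omega$ has rank $r$ on $Y\times T$, then $\dim Z=\dim T-r$ and $\dim Z_0=\dim Y-r$. Thus $\dim Z/Z_0\le\mu(x)$.

Take $y\in Z_0$. The operator $y^x$ commutes with $\mathcal G$, because it vanishes on $Q$. It commutes with the short basis elements crossing $x$ by the definition of $Z_0$, and with the other short ones because $y\in\mathcal N$. Hence $y^x\in\mathcal N_{(x-a,x]}$. Every $u\in\mathcal A_x$ therefore satisfies $\omega(u,y)=[u,y^x]=0$.

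Define $\tau_x(u)$ as the functional $\omega(u,\cdot)$ restricted to $Z$. It vanishes on $Z_0$, so $\tau_x$ has rank at most $\mu(x)$.

Finally, the functionals on $T$ that vanish on $Z$ are exactly the $\omega(y,\cdot)$ with $y\in Y$. So if $\tau_x(u)=0$, some $y\in Y$ satisfies $\omega(u+y,T)=0$. ∎

Let $\mathcal D_x$ consist of the operators in $\mathcal N\cap\mathcal A_x$ that vanish on $Q(\{x\})$. Lemma 4 and the choice of $Q(\{x\})$ give

$$
u\in\mathcal D_x,\ \ \tau_x(u)=0\quad\Longrightarrow\quad (u+y)^x\in\mathcal N\ \text{ for some } y\in\mathcal S_{W_x\setminus Q}. \tag{S3}
$$

Let $\Psi_x(t)$ be the image under $\tau_x$ of the elements of $\mathcal D_x$ supported in $(x-t,x+t]$. These spaces increase with $t$ and have dimension at most $\mu(x)$.

**Counting qubits in a block.** Fix $t\in\{2\ell,4\ell,\dots,\Lambda\}$, and put $\lambda=t/\theta$ and $L=h\lambda$. Define

$$
\Delta_x(\lambda)=\dim\Psi_x(L)-\dim\Psi_x(t/2)\ge0.
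$$

Consider a block $B=(x_0,x_1]$ of length $L$, with interior cuts $X=\{x_0+t,x_0+2t,\dots,x_1-t\}$. Set

$$
Q_B=B\cap\Big(Q(\{x_0,x_1\})\cup\bigcup_{x\in X}Q(\{x\})\Big).
$$

Let $K_B$ be the number of bulk qubits with $d_v\ge d$, $\lambda\le|J_v|<2\lambda$ and $J_v\subseteq(x_0+a,x_1-a]$.

**Lemma 5.** *If $|Q_B|<d$, then*

$$
K_B\le\mu(x_0)+\mu(x_1)+\sum_{x\in X}\Delta_x(\lambda). \tag{S4}
$$

*Proof.* For each qubit $v$ counted by $K_B$, choose a representative $e_v$ of $\bar X_v$ that vanishes on $Q_B$. These operators span a space $\mathcal U$ of dimension $K_B$. Since $a\le\theta|J_v|$, condition (H2) gives $\mathcal U\subseteq\mathcal A_x$ for every $x$.

We first restrict to the block. Let $\mathcal U'$ be the subspace of $\mathcal U$ on which $\tau_{x_0}$ and $\tau_{x_1}$ vanish. Its codimension is at most $\mu(x_0)+\mu(x_1)$. For $e\in\mathcal U'$, take stabilizers $y_0,y_1$ from Lemma 4 at the two ends. Choosing them on a basis makes them linear in $e$. Put

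$$
e'=(e+y_0+y_1)|_B.
$$

This operator vanishes on $Q(\{x_0,x_1\})$. It commutes with the basis elements that cross neither end, since $e+y_0+y_1\in\mathcal N$. A short basis element crossing one end does not reach the window at the other, so it commutes with $e'$ by Lemma 4. Hence $e'\in\mathcal N$.

Moreover, $e'$ agrees with $e$ on $(x_0+a,x_1-a]$, and it vanishes on $Q(\{x\})$ for every $x\in X$. Since $t\ge2a$, we get $e'\in\mathcal D_x$ and $\tau_x(e')\in\Psi_x(L)$ for all $x\in X$.

Now suppose that Eq. (S4) fails. By counting dimensions, some nonzero $e\in\mathcal U'$ has $\tau_x(e')\in\Psi_x(t/2)$ for all $x\in X$. For each such $x$, choose $u_x\in\mathcal D_x$ supported in $(x-t/2,x+t/2]$ with $\tau_x(e'+u_x)=0$. Let $y_x$ be the stabilizer that Eq. (S3) provides for $e'+u_x$, and set

$$
e''=e'+\sum_{x\in X}(u_x+y_x).
$$

Each $u_x+y_x$ lies in $\mathcal N$, has range at most $t$, and crosses no other cut of $X$. Therefore $(e'')^x\in\mathcal N$ for all $x\in X$. As $e''$ is supported in $B$, it splits into elements of $\mathcal N$ lying between consecutive cuts.

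Thus $e'$ is a sum of elements of $\mathcal N$ of range at most $t\le\theta|J_v|$. By (H2), it commutes with $\bar Z_v$ for every counted qubit $v$. But $e$ is a nonzero sum of the $e_v$, so it anticommutes with one of these $\bar Z_v$. That operator has a representative in $J_v$, where $e'=e$. This is a contradiction. ∎

## S III. Proof of Theorem 1

We may round $h$ up to a power of two that is at least $8$. We may also assume $d\ge2w/\theta$, since otherwise Eq. (2) follows from $f\le1$.

For a power of two $\lambda$, let $\Gamma(\lambda)$ be the total shadow length of the qubits with $d_v\ge d$ and $\lambda\le|J_v|<2\lambda$. Shadows that straddle the point where the circle was opened are excluded for now.

**Sum over blocks.** By (H3), every block has $K_B\le\kappa L/\lambda=\kappa h$. Hence, whether or not $|Q_B|<d$,

$$
K_B\le\mu(x_0)+\mu(x_1)+\sum_{x\in X}\Delta_x(\lambda)+\frac{\kappa h}{d}|Q_B|.
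$$

The choice of checks gives

$$
|Q_B|\le|Q_\infty\cap B|+w\sum_{x\in X\cup\{x_0,x_1\}}M(x).
$$

Sum over all $x_0\in\mathbb Z$. Each qubit contributing to $\Gamma(\lambda)$ is counted in at least $L-2a-2\lambda\ge L/2$ blocks. Each cut is an end of two blocks and an interior cut of $L/t-1$ blocks. Each position lies in $L$ blocks. Multiplying the result by $4\lambda/L$ yields

$$
\Gamma(\lambda)\le\frac8h\sum_x\mu(x)+\frac4\theta\sum_x\Delta_x(\lambda)+\frac{4\kappa h}{d}\Big(\lambda|Q_\infty|+\frac{2w}{\theta}\sum_xM(x)\Big). \tag{S5}
$$

**Sum over depths.** Keep $a$ fixed and sum over the $h$ values of $\lambda$ with $\theta\lambda\in\{2\ell,\dots,\Lambda\}$. Each $\Delta_x(\lambda)$ is the increase of $\dim\Psi_x$ over $\log(2h/\theta)$ consecutive doublings of its argument. The total increase is at most $\mu(x)$, so

$$
\sum_\lambda\Delta_x(\lambda)\le\mu(x)\log(2h/\theta).
$$

This is the decisive step: all $h$ depths share one obstruction space. Using $\sum_\lambda\lambda\le2\Lambda/\theta$ and $8\le(4/\theta)\log(2h/\theta)$, we obtain

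$$
\sum_\lambda\Gamma(\lambda)\le\frac8\theta\log\frac{2h}{\theta}\sum_x\mu(x)+\frac{8\kappa hw}{\theta d}\Big(\Lambda\nu(\Lambda)+h\sum_xM(x)\Big). \tag{S6}
$$

**Sum over window sizes.** A basis element of range $r$ crosses $r-1$ cuts, and a qubit lies in $2a$ windows. Therefore

$$
\sum_x\mu(x)\le\sum_{a<r_i\le\ell}(r_i-1)+4\ell\,\nu(\ell),\qquad \sum_xM(x)=\sum_{\ell<r_i\le\Lambda}(r_i-1).
$$

Now let $a$ run over $1,2,4,\dots$. A given range lies in $(a,\ell]$ for at most $\log w$ values of $a$, and in $(\ell,\Lambda]$ for at most $h$ values. Equation (S1) gives

$$
\sum_a\sum_x\mu(x)\le(\log w+8)P,\qquad\sum_a\Lambda\nu(\Lambda)\le2P,\qquad\sum_a\sum_xM(x)\le hP.
$$

Every $\lambda\ge2^hw/\theta$ appears on the left of Eq. (S6) for exactly $h$ values of $a$. Summing and dividing by $h$,

$$
\sum_{\lambda\ge2^hw/\theta}\Gamma(\lambda)\le\frac{8nE}{\theta}\left(\frac{(\log w+8)\log(2h/\theta)}{h}+\frac{\kappa w(h^2+2)}{d}\right). \tag{S7}
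$$

**Remaining qubits.** A qubit with $d_v\ge d$ has $|J_v|\ge d$, so its scale satisfies $\lambda>d/2\ge w/\theta$. Thus Eq. (S7) omits fewer than $h$ scales. By (H3), each contributes at most $\kappa n$. The shadows that straddle the opening contribute at most $\sum_{\lambda\le n}2\kappa\lambda\le4\kappa n$.

If no qubit has $d_v\ge d$, there is nothing to prove. Otherwise Eq. (S2) gives $1\le2wE/(\theta d)$, so the omitted total is at most

$$
(h+4)\kappa n\le\frac{4h\kappa w\,nE}{\theta d}.
$$

For $h\ge8$ we have $8(h^2+2)+4h\le9h^2$. Altogether,

$$
\sum_{v:\,d_v\ge d}|J_v|\le\frac{9nE}{\theta}\left(\frac{(\log w+8)\log(2h/\theta)}{h}+\frac{\kappa wh^2}{d}\right). \tag{S8}
$$

Dividing by $\sum_v|J_v|\ge\rho\,n\log n$ and inserting $E=c\log n$ gives Eq. (2). ∎

## S IV. Properties of the tripod code

*Proof of Theorem 3.* The indices $3k$, $3k+2$ and $3k+4$ cover every residue modulo three. Different layers use sites divisible by different highest powers of two. So each site indeed receives at most one share.

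**(a)** The Shor code has checks of weight $2$ and $2p$, and logical $X$ and $Z$ operators of weight $p$. The encoded surface-code checks therefore have weight at most $4p$. Concatenation gives distance at least $pD_i$.

**(b)** As the shadow of a tripod in layer $i$, take the arc from $x_{3k}$ to $x_{3k+4}$. It contains $2^{i+3}+1$ sites. Two shares of the tripod are separated by at least $2^{i+2}-1$ full sites, which exceeds a quarter of the shadow. An interval of at most $|J_v|/4$ qubits therefore meets at most one share and is correctable. This proves (H2).

The shadows of one layer cover every site once or twice. A length range $[\lambda,2\lambda)$ contains the shadows of at most two layers, so $\kappa=4$. Since $n_0\le2^R$, we have $\log n\le2R+2$. Hence $\sum_v|J_v|\ge(R-1)n\ge n\log n/6$, proving (H3).

The mutual information $I(A:A^c)$ equals the codimension of $\mathcal S_A+\mathcal S_{A^c}$ in $\mathcal S$. It is thus at most the number of checks that meet both $A$ and $A^c$. An interval splits a tripod only if one of its ends lies in the shadow, so it splits at most four tripods per layer.

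By the row-by-row order, each split tripod has $O(D_i)$ surface-code checks meeting both sides. An end inside a Shor block is crossed by at most three inner checks. Thus $I(A:A^c)=O(\sum_iD_i)$.

**(c)** For a set $A$ of sites, each tripod has at least two shares on one side, and its bulk qubit is recoverable from that side.

We use the standard description of erasure correction [19, Theorem 3.1]. If one share is correctable, a unitary on the other two maps every encoded state to the logical qubit times a fixed pure state of the remaining systems. Let $\sigma_1,\sigma_2,\sigma_3$ be the entropies of the shares, which are independent of the logical state.

Apply this unitary to every split tripod, and decode every unsplit one. All these operations act within $A$ or within $A^c$. The state of $A$ becomes the state of its recoverable bulk qubits, tensored with one fixed state per split tripod. That fixed state has the entropy of the share which is alone on its side. This gives Eq. (5), with $\gamma_A$ consisting of the edges to the lone shares.

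To see that this cut is minimal, take the logical qubit maximally mixed. Two shares then have joint entropy $\sigma_3+1$, and subadditivity gives $\sigma_1+\sigma_2\ge\sigma_3+1$. The same holds for each permutation of the shares. Cutting the lone edge is therefore always shortest.

Finally, let $A$ be an arc of $\lambda$ sites covering at most half the circle. In every layer, the left end of $A$ lies between two consecutive shares of some tripod. These are $2^{i+2}$ sites apart, so the tripod is split whenever $2^{i+2}\le\lambda$. This gives $\Omega(\log\lambda)$ edges.

Conversely, each layer contributes at most four edges. All layers with $2^i\ge\lambda$ together have at most one share in $A$, because their sites are multiples of $2^{\lceil\log\lambda\rceil}$. Hence $\gamma_A$ has $O(\log\lambda)$ edges. ∎
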